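\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dbt}{\overline{\partial}_{\theta}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\iL}{\sqrt{-1}\Lambda_{\omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Higgs bundles with integrable mean curvature]{\bf Higgs bundles with integrable mean curvature over arbitrary Gauduchon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{2020 Mathematics Subject Classification:} 53C07; 14J60; 31C12.}

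\begin{abstract}
We prove that an analytically poly-stable Higgs bundle with integrable mean curvature admits a Hermitian-Einstein metric, with no assumption on the non-compact Gauduchon base. The converse holds exactly when the base is parabolic. We also determine when the solution is bounded, and we treat the semi-stable case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected non-compact complex manifold of dimension $n$, and $g$ is a Gauduchon metric on $X$: its fundamental form satisfies $\partial\bar\partial\omega^{n-1}=0$. Integrals are taken with respect to $\omega^n/n!$, and $P=\iL\partial\bar\partial$ on functions. Let $(E,\bar\partial_E,\theta)$ be a Higgs bundle of rank $r$. Thus $\theta$ is a holomorphic $\mathrm{End}(E)$-valued $(1,0)$-form with $\theta\wedge\theta=0$, and we put $\dbt=\bar\partial_E+\theta$. Fix a smooth real function $\lambda$. For a Hermitian metric $H$ on $E$ with Chern curvature $F_H$, set
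\[
\Phi(H)=\iL(F_H+[\theta,\theta^{*_H}])-\lambda\cdot\Id_E .
\]
We call $H$ Hermitian-Einstein if $\Phi(H)=0$.

Over a compact base, such metrics correspond to poly-stable bundles. This is the theorem of Narasimhan-Seshadri, Donaldson and Uhlenbeck-Yau (\cite{NS,DON85,UY}). It was extended to Higgs bundles by Hitchin and Simpson (\cite{HIT,SIM}), and to Gauduchon metrics by Buchdahl and Li-Yau (\cite{Bu,LY}). For a non-compact K\"ahler base, Simpson (\cite{SIM}) introduced analytic stability with respect to a background metric $K$, and solved the trace-free equation under the following hypotheses.

\medskip

{\bf Assumption 1.} The volume of $X$ is finite.

{\bf Assumption 2.} Some exhaustion function $\phi\geq0$ has $P\phi$ bounded.

{\bf Assumption 3.} Bounded positive functions with $Pf\geq-A$ satisfy $\sup f\leq C(A)a(\int_X f)$, where $a$ is a fixed increasing function with $a(0)=0$ and $a(x)=x$ for $x>1$. Those with $Pf\geq 0$ satisfy $Pf=0$.

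\medskip

C. Zhang, P. Zhang and X. Zhang (\cite[Theorem 1.1]{ZZZ}) treated Gauduchon manifolds satisfying these assumptions and $|\mathrm{d}\omega^{n-1}|\in L^2$. For $\Phi(K)$ bounded, they showed that analytic stability gives a Hermitian-Einstein metric $H$, with $\lambda$ constant, such that $H$ and $K$ are mutually bounded and $\dbt\log(K^{-1}H)\in L^2$.

Mochizuki (\cite{Mo}) dropped Assumptions 1 and 2 for holomorphic bundles on K\"ahler manifolds. C. Zhang and X. Zhang (\cite{ZZ}) extended his theorem to Higgs bundles on Gauduchon manifolds, with no condition on $\mathrm{d}\omega^{n-1}$. Both papers solve the trace-free equation. They require the mean curvature of $K$ to be dominated by an integrable weight $\varphi$ for which a form of Assumption 3 holds, and in particular
\begin{equation}\label{M}
\sup_X f\leq C\Big(1+\int_X f\varphi\Big)\quad\text{for all bounded positive } f\in C^2 \text{ with } Pf\geq-\varphi.
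\end{equation}
Assumptions 1 and 3 give \eqref{M} with $\varphi=1$. Wu and X. Zhang (\cite{WZ}) obtained existence for bounded mean curvature on complements of closed sets in compact manifolds. They also proved uniqueness and the converse implication on several classes of base manifolds, including Zariski open subsets of compact K\"ahler manifolds. All these existence proofs rest on a global $C^0$-estimate.

In this paper we remove every assumption on the base, including \eqref{M}. Of the background metric we ask only that
\begin{equation}\label{L1}
\int_X|\Phi(K)|_K<+\infty .
\end{equation}
This condition makes the Chern-Weil integral
\begin{equation}\label{cw}
\deg_\lambda(V,K)=\int_X\big(\tr(\pi\Phi(K))-|\dbt\pi|_K^2\big)\in[-\infty,+\infty)
\end{equation}
meaningful for every saturated sub-Higgs sheaf $V$, where $\pi$ is the $K$-orthogonal projection onto $V$.

We call $E$ \emph{$K$-analytic stable} (\emph{semi-stable}) if $\deg_\lambda(E,K)=0$ and $\deg_\lambda(V,K)<0$ $(\leq0)$ whenever $0<\rk V<r$. We call it \emph{$K$-analytic poly-stable} if $\deg_\lambda(E,K)=0$ and $E$ is a direct sum of sub-Higgs bundles $E_i$ with $\deg_\lambda(E_i,K)=0$, each of which is $K|_{E_i}$-analytic stable. The sum need not be orthogonal.

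If the volume is finite and $\lambda$ is the constant making $\deg_\lambda(E,K)=0$, this is the stability of \cite{ZZZ}. The choice $\lambda=\frac1r\tr\iL F_K$ gives the stability and the trace-free equation of \cite{SIM,Mo,ZZ}.

Without \eqref{M}, a solution mutually bounded with $K$ need not exist. We use the following substitute.

\begin{defn}
Let $\V$ be the cone of non-negative functions $v\in C^2(X)$ with $Pv\in L^1$ and $\int_XPv=0$. Two metrics are \emph{weakly equivalent}, written $H\sim K$, if $e^{-v}K\leq H\leq e^{v}K$ for some $v\in\V$.
\end{defn}

Thus $H$ lies between two conformal changes of $K$ which preserve the degree. This is an equivalence relation, and constant $v$ gives mutual boundedness.

Fix a smooth function $\eta\geq0$ with non-empty compact support $B$. For a locally Lipschitz integrable function $\psi\geq0$, let $\G\psi$ be the smallest non-negative solution of $(\eta-P)w=\psi$. It always exists, and another choice of $\eta$ changes it by a bounded function (Lemma \ref{pot}).

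\begin{thm}\label{thm1}
Let $(X,g)$ be any non-compact Gauduchon manifold, and let $(E,\bar\partial_E,\theta)$ be a Higgs bundle with a metric $K$ satisfying \eqref{L1}. If it is $K$-analytic poly-stable, then it has a Hermitian-Einstein metric $H\sim K$, and for some constant $C$,
\begin{equation}\label{main}
|\log(K^{-1}H)|_K\leq C+\G|\Phi(K)|_K .
\end{equation}
If $\tr\Phi(K)\equiv0$, one can take $\det H=\det K$. If $\G|\Phi(K)|_K$ is bounded, then $H$ and $K$ are mutually bounded and $\dbt\log(K^{-1}H)\in L^2$.
\end{thm}

Estimate \eqref{main} is attained, up to the additive constant, on every non-compact hyperbolic surface of finite area (Example \ref{cusp}).

We say that $X$ is \emph{parabolic} if every bounded $C^2$ function with $Pf\geq0$ is constant. This property decides whether Theorem \ref{thm1} has a converse.

\begin{thm}\label{thm2}
Assume \eqref{L1}.

(1) Let $X$ be parabolic. Then $E$ has a Hermitian-Einstein metric $H\sim K$ if and only if it is $K$-analytic poly-stable. Every such $H$ satisfies \eqref{main}. Given two such metrics, $E$ is a direct sum of sub-Higgs bundles, orthogonal for both, on each of which they differ by a constant factor. If $E$ is $K$-analytic stable, $H$ is unique up to a constant factor.

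(2) Let $X$ be non-parabolic. Then the conclusions of Theorem \ref{thm1} hold without any stability hypothesis. Moreover, some $(E,K)$ over $X$ satisfies \eqref{L1} and is not $K$-analytic semi-stable, yet has a Hermitian-Einstein metric mutually bounded with $K$.
\end{thm}

On a parabolic manifold the degrees depend only on the weak equivalence class, among metrics satisfying \eqref{L1} (Proposition \ref{deg}). So part (1) describes all the classes which contain a Hermitian-Einstein metric: they are those having a poly-stable representative with \eqref{L1}. This invariance also shows that $K$-stability passes to $H$, a point left open in \cite{Mo} and settled in \cite{WZ} under additional hypotheses on the base.

The next theorem identifies the exact range of the bounded theory.

\begin{thm}\label{thm3}
For a smooth positive integrable function $\varphi$, the following are equivalent.

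(1) $\G\varphi$ is bounded.

(2) Every $K$-analytic stable Higgs bundle with $|\Phi(K)|_K/\varphi$ bounded has a Hermitian-Einstein metric mutually bounded with $K$.

\noindent Furthermore, \eqref{M} holds if and only if $X$ is parabolic and $\G\varphi$ is bounded.
\end{thm}

Taking $\varphi=1$, we see that on a Gauduchon manifold of finite volume the conclusion of \cite[Theorem 1.1]{ZZZ} holds for all stable bundles if and only if $\G1$ is bounded. Under Assumption 1 and the inequality in Assumption 3 alone, that theorem holds together with its converse and with uniqueness.

Finally, we extend \cite[Theorem 1.2]{ZZZ}, with an arbitrary function in place of the constant error.

\begin{thm}\label{thm4}
Let $X$ be parabolic and assume \eqref{L1}. Then $E$ is $K$-analytic semi-stable if and only if, for every positive continuous function $\rho$, there is a metric $H\sim K$ with $|\Phi(H)|_H\leq\rho$. In that case, if $\G|\Phi(K)|_K$ is bounded, $H$ can be chosen mutually bounded with $K$.
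\end{thm}

As in \cite{NR,Mo,ZZ}, we solve Dirichlet problems on an exhaustion. If the solutions diverge, we produce a destabilizing sheaf by the method of Uhlenbeck-Yau and Simpson. Two changes allow this without a global $C^0$-estimate. First, we normalize $s=\log(K^{-1}H)$ by its maximum on the fixed compact set $B$, and control it elsewhere by $\G|\Phi(K)|$. Second, the integral identity of \cite{NZ,ZZZ} contains the term $\int\tr(\Phi(K)s)$, which is now out of control, so we pair the equation with a bounded increasing function of $s$ instead. The resulting quadratic term is non-negative everywhere, and on compact sets it is eventually the usual one.

The existence statement in Theorem \ref{thm2}(2) comes from the barrier argument of Ni-Ren and Ni (\cite{NR,Ni}; see also \cite[Section 8.2]{LM}). The potential theory we need is classical in substance (see \cite{Pin}), and we include the proofs. We do not consider the group actions or the curvature estimates studied in \cite{Mo}.

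Section 2 contains the local identities and estimates. Section 3 deals with Poisson equations and the invariance of degrees. In Section 4 we study the perturbed equation on an exhaustion. The four theorems are proved in Section 5, and Section 6 gives examples.

\section{Preliminary results}

Norms are taken with respect to $K$ unless indicated otherwise. We normalize $|\xi|^2=|\xi^*|^2=\iL\tr(\xi\wedge\xi^*)$ for $\mathrm{End}(E)$-valued $(1,0)$-forms.

Let $s$ be a self-adjoint endomorphism. At a given point choose a unitary eigenbasis $\{e_a\}$ with eigenvalues $\sigma_a$, and write $Ae_b=\sum_aA_{ab}e_a$. For $l>0$ put
\[
\Psi_l(x,y)=\int_0^le^{t(y-x)}\mathrm{d}t,\qquad (\Psi_l(s)A)_{ab}=\Psi_l(\sigma_b,\sigma_a)A_{ab}.
\]
Then $\Psi_l(x,y)=l\Psi_1(lx,ly)$, and $\Psi_1$ is the function $\Psi$ of \cite{ZZZ}.

For $f\in C^\infty(\mathbb{R})$ let $\hat f(x)=\int_0^xf$. Let $f[x,y]=\frac{f(x)-f(y)}{x-y}$, with $f[x,x]=f'(x)$. If $D$ is $\dbt$ or $D'=\partial_K+\theta^{*_K}$, then (see \cite[Section 4]{SIM})
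\begin{equation}\label{chain}
(Df(s))_{ab}=f[\sigma_a,\sigma_b](Ds)_{ab}.
\end{equation}
Define
\[
Q_f(s)=\sum_{a,b}\Psi_1(\sigma_b,\sigma_a)f[\sigma_a,\sigma_b]\,|(\dbt s)_{ab}|^2 .
\]
This is non-negative when $f$ is non-decreasing. We write $Q(s)$ when $f(x)=x$. In that case the following identity is the pointwise form of the one in \cite{NZ} and \cite[Proposition 2.6]{ZZZ}.

\begin{prop}\label{ident}
Let $H$ and $K$ be any two metrics and $s=\log(K^{-1}H)$. Then
\begin{equation}\label{id}
P\tr\hat f(s)=Q_f(s)+\tr\big((\Phi(K)-\Phi(H))f(s)\big).
\end{equation}
\end{prop}

\begin{proof}
Put $\Gamma=e^{-s}D'e^s$. By \cite[Lemma 3.1]{SIM}, $\Phi(H)-\Phi(K)=\iL\dbt\Gamma$. By \eqref{chain}, $\Gamma_{ba}=\Psi_1(\sigma_b,\sigma_a)(D's)_{ba}$. The diagonal entries of $[\theta^{*_K},s]$ vanish, so $\tr(f(s)\Gamma)=\partial\tr\hat f(s)$. The Leibniz rule gives
\[
\tr(f(s)\dbt\Gamma)=\bar\partial\partial\tr\hat f(s)+\tr(\Gamma\wedge\dbt f(s)).
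\]
Since $D's=(\bar\partial_Es)^*-[\theta,s]^*$, we have $\iL\big((D's)_{ba}\wedge(\dbt s)_{ab}\big)=|(\dbt s)_{ab}|^2$. Applying $\iL$ to the displayed formula and using \eqref{chain} again proves \eqref{id}.
\end{proof}

Taking $f=1$ gives
\begin{equation}\label{trace}
P\tr s=\tr\Phi(K)-\tr\Phi(H).
\end{equation}

\begin{cor}\label{kato}
If $\tr(\Phi(H)s)\leq0$, then $P\sqrt{\delta+|s|^2}\geq-|\Phi(K)|$ for every $\delta>0$.
\end{cor}

\begin{proof}
Let $N=\sqrt{\delta+|s|^2}$. Then $N\bar\partial N=\sum_a\sigma_a(\bar\partial_Es)_{aa}$, so $|\bar\partial N|^2\leq Q(s)$. By \eqref{id},
\[
N\,PN=\tfrac12P|s|^2-|\bar\partial N|^2\geq-|\Phi(K)||s|\geq-|\Phi(K)|N. \qedhere
\]
\end{proof}

The next lemma is standard (compare \cite[Proposition 3.5]{ZZZ}). We give a proof by the rescaling method of \cite{DON85}.

\begin{lem}\label{cpt}
Let $\varphi$ be smooth and $\varepsilon\geq0$. Suppose that $H_i=Ke^{s_i}$ solve $\Phi(H_i)+\varepsilon\varphi s_i=0$ on open sets exhausting $X$, and that the $s_i$ are locally uniformly bounded. Then a subsequence converges in $C^\infty_{loc}$ to a solution on $X$.
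\end{lem}

\begin{proof}
On a small coordinate ball $U$, in a holomorphic frame, the equation reads
\[
g^{k\bar l}\big(\partial_k\partial_{\bar l}H-\partial_{\bar l}H\,H^{-1}\partial_kH\big)=R(x,H)
\]
with $R$ smooth. By the $L^p$ and Schauder estimates it suffices to bound $\max_U\mathrm{dist}(x,\partial U)|\nabla H_i(x)|$.

If this is unbounded, rescale around the maximum points by the factors $|\nabla H_i|$. The rescaled gradients are at most $2$ on larger and larger balls, and have norm $1$ at the origin. By the $L^p$ estimates, a subsequence converges in $C^1_{loc}$. After a linear change of coordinates, the limit is a non-constant solution on $\mathbb{C}^n$ of
\[
\sum_k\partial_k\partial_{\bar k}H=\sum_k\partial_{\bar k}H\,H^{-1}\partial_kH,
\]
with $H$ and $H^{-1}$ bounded.

This equation shows that $a^*Ha$ and $a^*H^{-1}a$ are subharmonic for every constant vector $a$. The mean of a bounded subharmonic function over $\{|z|<t\}$ tends to its supremum as $t\to\infty$. Hence there are constant matrices $A\geq H$ and $A'\geq H^{-1}$ such that the means of $|A-H|$ and $|A'-H^{-1}|$ tend to zero. It follows that $A'=A^{-1}$. Then $H\leq A$ and $H^{-1}\leq A^{-1}$ force $H=A$, a contradiction.
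\end{proof}

We also recall two facts about subsheaves. A saturated sub-Higgs sheaf $V$ is a sub-bundle outside an analytic set of codimension at least two. There the Gauss-Codazzi equation (see \cite[Lemma 3.2]{SIM}) gives
\begin{equation}\label{GC}
\Phi(K|_V)=\pi\Phi(K)\pi-S,\qquad S\geq0,\quad\tr S=|\dbt\pi|^2 .
\end{equation}
Hence $\deg_\lambda(V,K)=\int_X\tr\Phi(K|_V)$, and $\Phi(K|_V)\in L^1$ if this degree is finite.

The second fact is the regularity theorem of Uhlenbeck and Yau (\cite{UY}, see also \cite{Pop}). If $\pi\in L^2_{1,loc}(\mathrm{End}(E))$ satisfies $\pi=\pi^2=\pi^*$ and $(\Id_E-\pi)\bar\partial_E\pi=0$, then $\pi$ is almost everywhere the projection onto a saturated coherent subsheaf. This statement is local and does not involve $g$.

\section{Poisson equations and parabolicity}

Fix an exhaustion $X_1\Subset X_2\Subset\cdots$ of $X$ by connected domains with smooth boundary, with $B\subset X_1$. The Gauduchon condition says that the formal adjoint $P^*$ annihilates constants. So both $P$ and $P^*$ obey the maximum principle, and both satisfy the chain rule
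\[
L\zeta(f)=\zeta'(f)Lf+\zeta''(f)|\partial f|^2,\qquad L=P,\ P^*.
\]
Since $P^*1=0$, the divergence theorem gives
\begin{equation}\label{flux}
\int_{X_j}Pf=\frac12\int_{\partial X_j}\frac{\partial f}{\partial\nu}\leq0\qquad\text{if } 0\leq f\in C^2(\overline{X}_j),\ f|_{\partial X_j}=0 .
\end{equation}
We also use the local maximum principle (\cite[Theorem 9.20]{GT}):
\begin{equation}\label{loc}
\max_Bf\leq C\Big(\int_{X_1}f+\sup_{X_1}\psi\Big)\qquad\text{if } f,\psi\geq0,\ Pf\geq-\psi\text{ on }X_1.
\end{equation}

\begin{lem}\label{pot}
Let $\psi\geq0$ be locally Lipschitz and integrable. The solutions of
\begin{equation}\label{wj}
(\eta-P)w_j=\psi\ \text{ in }X_j,\qquad w_j|_{\partial X_j}=0,
\end{equation}
increase to a $C^2$ solution $\G\psi$ on $X$, and $\int_X\eta\,\G\psi\leq\int_X\psi$. Every non-negative $C^2$ function $w$ with $(\eta-P)w\geq\psi$ satisfies $w\geq\G\psi$. Changing $\eta$ changes $\G\psi$ by a bounded function.
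\end{lem}

\begin{proof}
By the maximum principle, $0\leq w_j\leq w_{j+1}$, and $w_j\leq w$ for every $w$ as in the statement. By \eqref{flux}, $\int\eta w_j\leq\int_X\psi$. For $j\geq k$, the function $w_j-w_k$ is a non-negative solution of the homogeneous equation on $X_k$, and its minimum on $B$ is at most $\int\psi/\int\eta$. Harnack's inequality and the Schauder estimates give the convergence.

If $\G'$ and $B'$ come from another choice of $\eta$, the maximum principle on $X_j\setminus(B\cup B')$ gives $w_j\leq\max_{B\cup B'}\G\psi+\G'\psi$. The last claim follows by symmetry.
\end{proof}

Let $q_j$ solve $P^*q_j=-\eta$ in $X_j$ with zero boundary values. The numbers $m_j=\max q_j$ increase with $j$, and each maximum is attained on $B$.

\begin{lem}\label{dich}
(1) If $X$ is not parabolic, there is a bounded smooth function $b\geq0$ with $Pb=-\eta$.

(2) If $X$ is parabolic, then $q_j/m_j\to1$ locally uniformly. Moreover, let $u\geq0$ be locally integrable, and suppose that the distribution $Pu$ is a locally integrable function with $(Pu)^+\in L^1$. Then $Pu\in L^1$ and $\int_XPu\geq0$.
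\end{lem}

\begin{proof}
Suppose first that $m_j$ is bounded. Let $b_j$ solve $Pb_j=-\eta$ in $X_j$ with zero boundary values. By Green's formula, $\int\eta b_j=\int\eta q_j$ is bounded. As in Lemma \ref{pot}, the $b_j$ increase to a solution $b$ on $X$. Since $b_j\leq\max_Bb_j$, it is bounded. The function $-b$ shows that $X$ is not parabolic.

Suppose now that $m_j\to\infty$. By interior estimates, every subsequence of $q_j/m_j$ has a further subsequence converging locally uniformly. The limit solves $P^*q=0$ and attains its maximum $1$ on $B$, so it equals $1$.

Let $\zeta:[0,1]\to[0,1]$ be smooth and convex, zero near $0$, with $\zeta(1)=1$. The functions $\chi_j=\zeta(q_j/m_j)$ are smooth with compact support and tend to $1$. They satisfy $P^*\chi_j\geq-\zeta'(1)\eta/m_j$. For $u$ as in (2),
\[
\int_X\chi_jPu=\int_XuP^*\chi_j\geq-\frac{\zeta'(1)}{m_j}\int_X\eta u\longrightarrow0 .
\]
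Fatou's lemma gives $\int(Pu)^-\leq\int(Pu)^+$.

Finally, if $f$ is bounded and $Pf\geq0$, apply this to $u=e^{\sup f}-e^f$. Since $Pu\leq-e^f|\partial f|^2$, the function $f$ is constant, and $X$ is parabolic. Thus the two cases are exactly those of the statement.
\end{proof}

\begin{lem}\label{maj}
Let $\psi$ be as in Lemma \ref{pot}.

(1) There is $v\in\V$ such that $v-\G\psi$ is non-negative and bounded, and $Pv=-\psi+\eta q$ with $q$ continuous. If $\psi$ is smooth, so is $v$.

(2) Let $X$ be parabolic. If $f\in C^2(X)$ satisfies $Pf\geq-\psi$ and $f\leq v$ for some $v\in\V$, then $f\leq\max_Bf+\G\psi$.
\end{lem}

\begin{proof}
(1) The function $P\G\psi=\eta\G\psi-\psi$ is integrable, and its integral $c$ is non-positive by Lemma \ref{pot}. If $X$ is parabolic, then $c=0$ by Lemma \ref{dich}, and we take $v=\G\psi$. Otherwise we take $v=\G\psi+(c/\int\eta)\,b+C$ with $C$ large.

(2) The function $f_0=f-\max_Bf-\G\psi$ is non-positive on $B$ and satisfies $Pf_0\geq0$ outside $B$. Choose a smooth convex $\zeta$ with $\zeta(t)=0$ for $t\leq0$ and $0<\zeta(t)\leq t$ for $t>0$. Then $P\zeta(f_0)\geq0$ on $X$, and $\zeta(f_0)\leq v+C$. Lemma \ref{dich}, applied to $v+C-\zeta(f_0)$, gives $P\zeta(f_0)=0$. Since $\zeta(f_0)$ is non-negative and vanishes on $B$, it vanishes identically.
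\end{proof}

\begin{prop}\label{poisson}
Let $X$ be parabolic, and let $\psi$ be smooth and integrable with $\int_X\psi=0$. Then $Pf=\psi$ has a smooth solution with $|f|\leq C+\G|\psi|$.
\end{prop}

\begin{proof}
Put $c_j=-\int_{X_j}q_j\psi/\int_{X_j}q_j\eta$. By Lemma \ref{dich} and dominated convergence, $c_j\to0$. Solve $Pf_j=\psi+c_j\eta$ in $X_j$ with zero boundary values. Green's formula gives $\int\eta f_j=-\int q_jPf_j=0$. With $l_j=\max_B|f_j|$, the maximum principle on $X_j\setminus B$ gives $|f_j|\leq l_j+\G|\psi|$.

If $l_j\to\infty$ along a subsequence, a further subsequence of $f_j/l_j$ converges locally uniformly to a solution of $Pf=0$ with $|f|\leq1=\max_B|f|$. Then $f\equiv\pm1$, which contradicts $\int\eta f=0$. So $l_j$ is bounded, and a subsequence of $f_j$ converges to the required solution.
\end{proof}

\begin{prop}\label{deg}
Let $X$ be parabolic. If $H\sim K$ and both metrics satisfy \eqref{L1}, then $\deg_\lambda(V,H)=\deg_\lambda(V,K)$ for every saturated sub-Higgs sheaf $V\subset E$, including $V=E$.
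\end{prop}

\begin{proof}
Let $k=\rk V$, and let $Z$ be the set where $V$ is not a sub-bundle. Outside $Z$ put
\[
d_K=\tr\Phi(K|_V),\qquad d_H=\tr\Phi(H|_V),\qquad u=\log\det\big((K|_V)^{-1}H|_V\big).
\]
Then $|u|\leq rv$ for some $v\in\V$, and $Pu=d_K-d_H$ outside $Z$ by \eqref{trace}.

This equation holds on $X$ in the sense of distributions. Indeed, a local generator of $\det V$ defines a holomorphic section $\xi$ of $\Lambda^kE$ with no zeros outside $Z$, and $u=\log|\xi|_H^2-\log|\xi|_K^2$. Each of the two terms is locally plurisubharmonic up to a smooth function. A closed positive $(1,1)$-current has no mass on an analytic set of codimension at least two (\cite[Chapter III, Section 2]{Dem}). So $d_K$ and $d_H$ are locally integrable, and $Pu$ has no singular part.

Suppose that $\deg_\lambda(V,K)$ is finite, so that $d_K\in L^1$. By \eqref{GC}, $d_H^+\in L^1$. Lemma \ref{dich} therefore applies to $rv-u\geq0$, for which $P(rv-u)=rPv-d_K+d_H$. It gives $\int d_H\geq\int d_K$. Exchanging $H$ and $K$ completes the proof.
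\end{proof}

\section{The perturbed equation on an exhaustion}

In this section $X$ is arbitrary, $K$ satisfies \eqref{L1}, $\varphi$ is a smooth positive function, and
\[
w=\G|\Phi(K)| .
\]
We use the solution of the Dirichlet problem in \cite[Theorem 5.1]{ZZZ}, which extends results of \cite{DON92,Z}. It states that on a compact Gauduchon manifold with non-empty smooth boundary, for every $\varepsilon\geq0$, there is a unique smooth metric $H$ equal to $K$ on the boundary such that
\[
\iL(F_H+[\theta,\theta^{*_H}])+\varepsilon\log(K^{-1}H)=0 .
\]

\begin{prop}\label{dir}
For every $j$ and every $\varepsilon\geq0$ there is a smooth metric $H=Ke^{s}$ over $\overline{X}_j$ with
\begin{equation}\label{per}
\Phi(H)+\varepsilon\varphi s=0,\qquad s|_{\partial X_j}=0 .
\end{equation}
It satisfies
\begin{equation}\label{c0}
|s|\leq\max_B|s|+w .
\end{equation}
If $\tr\Phi(K)\equiv0$, then $\tr s\equiv0$. For every smooth non-decreasing $f$ with $f(0)=0$,
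\begin{equation}\label{ineq}
\int_{X_j}\big(Q_f(s)+\varepsilon\varphi\tr(sf(s))\big)\leq-\int_{X_j}\tr(\Phi(K)f(s)).
\end{equation}
\end{prop}

\begin{proof}
Multiplying both $K$ and $H$ by $e^k$, where $Pk=\lambda$ on $\overline{X}_j$, reduces the existence problem to the case $\lambda=0$.

To absorb $\varphi$, take an elliptic curve $T$ with a flat form $\omega_T$, and put $\hat\omega=\varphi\omega+\varphi^{1-n}\omega_T$ on $\overline{X}_j\times T$. This form is Gauduchon, because $\hat\omega^n=\varphi^n\omega^n+n\,\omega^{n-1}\wedge\omega_T$. Apply the quoted theorem to the pull-back of $(E,\bar\partial_E,\theta,K)$. By uniqueness the solution is invariant under translations of $T$, so it descends to $\overline{X}_j$. Since $\Lambda_{\hat\omega}=\varphi^{-1}\Lambda_\omega$ on pulled-back forms, it solves \eqref{per}.

By Corollary \ref{kato}, $P(\sqrt{\delta+|s|^2}-w)\geq0$ on $X_j\setminus B$. The maximum principle gives \eqref{c0} as $\delta\to0$. If $\tr\Phi(K)\equiv0$, then $P\tr s=\varepsilon\varphi\tr s$ by \eqref{trace}, so $\tr s\equiv0$. Finally, $\tr\hat f(s)$ is non-negative and vanishes on $\partial X_j$. So \eqref{ineq} follows from \eqref{id} and \eqref{flux}.
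\end{proof}

We denote the solution of \eqref{per} by $s_{j,\varepsilon}$ and put $l_{j,\varepsilon}=\max_B|s_{j,\varepsilon}|$. The following proposition takes the place of the global $C^0$-estimate.

\begin{prop}\label{key}
Assume that $\tr\Phi(K)\equiv0$. Suppose that $j_i\to\infty$, $\varepsilon_i\geq0$ and $l_i:=l_{j_i,\varepsilon_i}\to\infty$. Then there is a saturated sub-Higgs sheaf $V$ with $0<\rk V<r$ and $\deg_\lambda(V,K)\geq0$. If $\varepsilon_il_i\geq1$ for all $i$, one can take $\deg_\lambda(V,K)>0$.
\end{prop}

\begin{proof}
Put $\kappa=1$ if $\varepsilon_il_i\geq1$ for all $i$, and $\kappa=0$ otherwise. Let $s_i=s_{j_i,\varepsilon_i}$ and $u_i=s_i/l_i$. By Proposition \ref{dir},
\begin{equation}\label{ui}
\tr u_i=0,\qquad\max_B|u_i|=1,\qquad|u_i|\leq1+w/l_i .
\end{equation}

$\bullet$ \emph{Step 1: a non-zero limit.} Fix a bounded smooth non-decreasing function $\tau$ with $\tau(x)=x$ on $[-2,2]$. We apply \eqref{ineq} with $f(x)=\tau(x/l_i)$.

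Let $\Omega\Subset X$ be open. For large $i$ we have $|u_i|<2$ on $\Omega$, by \eqref{ui}. So on $\Omega$,
\[
Q_f(s_i)=\langle\Psi_{l_i}(u_i)\dbt u_i,\dbt u_i\rangle,\qquad\tr(s_if(s_i))=l_i|u_i|^2 .
\]
Outside $\Omega$ both quantities are non-negative. Since $\Psi_l$ increases with $l$, for each fixed $L$ and all large $i$ we obtain
\begin{equation}\label{seq}
\int_\Omega\big(\langle\Psi_L(u_i)\dbt u_i,\dbt u_i\rangle+\kappa\varphi|u_i|^2\big)\leq-\int_{X_{j_i}}\tr(\Phi(K)\tau(u_i)).
\end{equation}

The right side is bounded independently of $i$, by \eqref{L1} and the boundedness of $\tau$. Also $\Psi_1\geq e^{-4}$ on $[-2,2]^2$, and $\partial_Ku_i=(\bar\partial_Eu_i)^*$. Hence $u_i$ is bounded in $L^2_1(\Omega)$ for every $\Omega$. After passing to a subsequence, $u_i\to u$ weakly in $L^2_{1,loc}$, strongly in $L^2_{loc}$ and almost everywhere. The limit is self-adjoint, with $\tr u=0$ and $|u|\leq1$.

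By Corollary \ref{kato}, the functions $N_i=l_i^{-1}\sqrt{1+|s_i|^2}$ satisfy $PN_i\geq-|\Phi(K)|/l_i$. Moreover $\max_BN_i\geq1$. Passing to the limit in \eqref{loc} gives $1\leq C\int_{X_1}|u|$, so $u\neq0$.

\smallskip

$\bullet$ \emph{Step 2: the limiting inequality.} Extend $\tau(u_i)$ by zero outside $X_{j_i}$. These sections are uniformly bounded on $X$ and tend to $\tau(u)=u$ almost everywhere. By dominated convergence, the right side of \eqref{seq} tends to $-\int_X\tr(\Phi(K)u)$.

On $\Omega$, the operators $\Psi_L(u_i)^{1/2}$ converge to $\Psi_L(u)^{1/2}$ boundedly and almost everywhere. So $\Psi_L(u_i)^{1/2}\dbt u_i$ converges weakly in $L^2(\Omega)$ to $\Psi_L(u)^{1/2}\dbt u$. We use weak lower semi-continuity of the norm, and then let $L\to\infty$ and $\Omega\uparrow X$. Monotone convergence gives
\begin{equation}\label{lim}
\int_X\sum_{a,b}\Psi_\infty(\sigma_b,\sigma_a)|(\dbt u)_{ab}|^2+\kappa\int_X\varphi|u|^2\leq-\int_X\tr(\Phi(K)u)<+\infty .
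\end{equation}
Here the $\sigma_a$ are the eigenvalues of $u$, and $\Psi_\infty(x,y)$ equals $(x-y)^{-1}$ for $x>y$ and $+\infty$ for $x\leq y$, with the convention $\infty\cdot0=0$.

\smallskip

$\bullet$ \emph{Step 3: the subsheaf.} We follow \cite[Section 5]{SIM}. By \eqref{lim}, almost everywhere $(\dbt u)_{ab}=0$ whenever $\sigma_a\geq\sigma_b$. In particular $\bar\partial\tr(u^k)=k\tr(u^{k-1}\bar\partial_Eu)=0$ for all $k\geq1$. The real functions $\tr(u^k)$ are therefore constant, and so are the eigenvalues of $u$. Let $\mu_1<\cdots<\mu_m$ be the distinct eigenvalues. We have $m\geq2$, because $u\neq0$ and $\tr u=0$.

Let $A_{\alpha\beta}$ be the block of $\dbt u$ mapping the $\mu_\beta$-eigenspace to the $\mu_\alpha$-eigenspace. It vanishes unless $\alpha<\beta$. For $1\leq\gamma<m$, let $\pi_\gamma$ be the projection onto the sum of the first $\gamma$ eigenspaces. It is a polynomial in $u$ with constant coefficients. So $\pi_\gamma\in L^2_{1,loc}$, and by \eqref{chain},
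\[
\dbt\pi_\gamma=-\sum_{\alpha\leq\gamma<\beta}\frac{A_{\alpha\beta}}{\mu_\beta-\mu_\alpha}.
\]
Thus $(\Id_E-\pi_\gamma)\dbt\pi_\gamma=0$. By the Uhlenbeck-Yau regularity theorem, $\pi_\gamma$ defines a saturated subsheaf $V_\gamma$ with $0<\rk V_\gamma<r$. It is $\theta$-invariant, because $(\Id_E-\pi_\gamma)\theta\pi_\gamma=0$.

Put $c_\gamma=\mu_{\gamma+1}-\mu_\gamma>0$. Then
\[
\sum_\gamma c_\gamma\pi_\gamma=\mu_m\Id_E-u,\qquad\sum_\gamma c_\gamma|\dbt\pi_\gamma|^2=\sum_{\alpha<\beta}\frac{|A_{\alpha\beta}|^2}{\mu_\beta-\mu_\alpha}.
\]
The last sum is the first integrand in \eqref{lim}. Since $\tr\Phi(K)=0$, formulas \eqref{cw} and \eqref{lim} yield
\[
\sum_\gamma c_\gamma\deg_\lambda(V_\gamma,K)\geq\kappa\int_X\varphi|u|^2 .
\]
So one of the $V_\gamma$ has the required property.
\end{proof}

\section{Proof of the theorems}

We keep the notation $w=\G|\Phi(K)|$. By Lemma \ref{maj}(1), a bound $|\log(K^{-1}H)|\leq C+w$ implies $H\sim K$.

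When $X$ is parabolic and $\deg_\lambda(E,K)=0$, we can normalize the trace. By Proposition \ref{poisson}, there is $f$ with $Pf=\frac1r\tr\Phi(K)$ and $|f|\leq C+w$. For $\overline K=e^fK$, the endomorphism $\Phi(\overline K)$ is the trace-free part of $\Phi(K)$. Hence
\begin{equation}\label{norm}
\overline K\sim K,\qquad\tr\Phi(\overline K)\equiv0,\qquad|\Phi(\overline K)|\leq|\Phi(K)| .
\end{equation}
By Proposition \ref{deg}, $K$ and $\overline K$ give the same degrees.

\medskip

{\bf Proof of Theorem \ref{thm1}}

\smallskip

$\bullet$ \emph{Step 1: $X$ non-parabolic.} This step does not use stability. Take $b$ from Lemma \ref{dich} and put $w'=w+(\max_Bw)\,b$. Then $w'\geq0$ and $Pw'\leq-|\Phi(K)|$ on all of $X$. Corollary \ref{kato} and the maximum principle give $|s_{j,0}|\leq w'\leq C+w$.

By Lemma \ref{cpt}, a subsequence converges to $s=\log(K^{-1}H)$, where $H$ is Hermitian-Einstein and satisfies \eqref{main}. If $\tr\Phi(K)\equiv0$, then $\tr s\equiv0$. If $w$ is bounded, the $s_{j,0}$ are uniformly bounded, so $Q(s_{j,0})\geq c|\dbt s_{j,0}|^2$ with $c>0$ independent of $j$. Then \eqref{ineq} with $f(x)=x$ and Fatou's lemma give $\dbt s\in L^2$.

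From now on $X$ is parabolic.

\smallskip

$\bullet$ \emph{Step 2: existence for stable bundles.} By \eqref{norm} we may assume $\tr\Phi(K)\equiv0$. Stability and Proposition \ref{key} show that the sequence $l_{j,0}$ is bounded. By \eqref{c0} and Lemma \ref{cpt}, a subsequence of $Ke^{s_{j,0}}$ converges to a Hermitian-Einstein metric $H\sim K$.

\smallskip

$\bullet$ \emph{Step 3: existence for poly-stable bundles.} Write $E=\bigoplus E_i$ as in the definition, and let $K_i=K|_{E_i}$. By \eqref{GC}, $\Phi(K_i)\in L^1$. Step 2 gives Hermitian-Einstein metrics $H_i\sim K_i$. Then $H=\bigoplus H_i$ is Hermitian-Einstein and $H\sim K':=\bigoplus K_i$. It remains to show that $K'\sim K$.

Put $u=\log\det(K^{-1}K')$. The diagonal blocks of $K'^{-1}K$ are identity maps, so its eigenvalues are positive numbers with sum $r$ and product $e^{-u}$. Hence $u\geq0$, and the eigenvalues lie between $r^{1-r}e^{-u}$ and $r$. By \eqref{trace}, $Pu=\tr\Phi(K)-\sum_i\tr\Phi(K_i)$, which is integrable with integral zero. So $v=u+r\log r$ belongs to $\V$, and $e^{-v}K'\leq K\leq e^vK'$.

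\smallskip

$\bullet$ \emph{Step 4: estimates.} Let $H=Ke^s\sim K$ be any Hermitian-Einstein metric. By Corollary \ref{kato}, Lemma \ref{maj}(2) applies to $\sqrt{\delta+|s|^2}$. Letting $\delta\to0$ gives $|s|\leq\max_B|s|+w$, which is \eqref{main}.

If $\tr\Phi(K)\equiv0$, then $P\tr s=0$. By Lemma \ref{maj}(2) with $\psi=0$, the function $\tr s$ attains its maximum, so it is constant. Rescaling $H$ makes it zero.

If $w$ is bounded, so is $s$. By \eqref{id}, $\frac12P|s|^2=Q(s)+\tr(\Phi(K)s)$. Lemma \ref{dich}, applied to $\sup|s|^2-|s|^2$, shows that $Q(s)\in L^1$. Hence $\dbt s\in L^2$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm2}}

\smallskip

(1) Existence and \eqref{main} were proved above. Conversely, let $H\sim K$ be Hermitian-Einstein. By Proposition \ref{deg}, every saturated sub-Higgs sheaf $V$ has
\begin{equation}\label{conv}
\deg_\lambda(V,K)=\deg_\lambda(V,H)=-\int_X|\dbt\pi_H|_H^2\leq0,
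\end{equation}
where $\pi_H$ is the $H$-orthogonal projection. In particular $\deg_\lambda(E,K)=0$.

If equality holds for some $V$ with $0<\rk V<r$, then $\pi_H$ is holomorphic and commutes with $\theta$. By Hartogs' theorem it extends over $X$. So $E=V\oplus V^\perp$ is an $H$-orthogonal sum of Hermitian-Einstein Higgs bundles. By induction on the rank, $E$ is an $H$-orthogonal sum of sub-Higgs bundles which are stable with respect to $H$. By \eqref{conv}, this decomposition shows that $E$ is $K$-analytic poly-stable.

Let $H_1,H_2\sim K$ be Hermitian-Einstein, and put $s=\log(H_1^{-1}H_2)$. We use $H_1$ as the background metric. By Corollary \ref{kato} and Lemma \ref{maj}(2), the function $\sqrt{1+|s|^2}$ is a subsolution of $P$ which attains its maximum, so it is constant. Then \eqref{id} gives $Q(s)=0$, that is, $\dbt s=0$. So $s$ has constant eigenvalues, and its eigenbundles give the asserted decomposition. Each has degree zero by \eqref{conv}. If $E$ is stable, there is only one.

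\smallskip

(2) The first assertion is Step 1 above. For the second, take $E=\mathcal{O}_X^2$, $\theta=0$, $\lambda=0$ and $K=\mathrm{diag}(e^b,e^{-b})$, with $b$ as in Lemma \ref{dich}. Then $\Phi(K)=\mathrm{diag}(\eta,-\eta)$, so the first summand has degree $\int\eta>0$. The standard flat metric is mutually bounded with $K$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm3}}

\smallskip

Since $\G$ is additive, homogeneous and monotone, (1) implies (2) by Theorem \ref{thm1}.

Assume (2). Take $v$ and $q$ from Lemma \ref{maj}(1) with $\psi=\varphi$. Consider the trivial line bundle with $\theta=0$, $\lambda=0$ and $K=e^v$. Then $\Phi(K)=\varphi-\eta q$ has integral zero, and $|\Phi(K)|/\varphi$ is bounded. Being of rank one, the bundle is stable. So there is a Hermitian-Einstein metric $e^fK$ with $f$ bounded, which means that $Pf=\varphi-\eta q$. For a large constant $A$, we have $A-f\geq0$ and $(\eta-P)(A-f)\geq\varphi$. Lemma \ref{pot} gives $\G\varphi\leq A-f$, which proves (1).

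If $X$ is parabolic and $\G\varphi$ is bounded, then \eqref{M} follows from Lemma \ref{maj}(2) and \eqref{loc}.

Conversely, assume \eqref{M}. Suppose that $f$ is bounded and non-constant with $Pf\geq0$ and $\sup f=0$. Then $f<0$ everywhere. Applying \eqref{M} to $ke^{kf}$ gives $1\leq C(k^{-1}+\int e^{kf}\varphi)$, which fails for large $k$. So $X$ is parabolic.

Now let $\psi$ be locally Lipschitz with $0\leq\psi\leq\varphi$. Let $w_j$ be as in \eqref{wj}, extended by zero, and put $M_j=\max w_j$. Choose a smooth convex $\zeta$ which vanishes on $(-\infty,1]$, with $0\leq\zeta'\leq1$ and $\zeta(t)\geq t-2$. Then $f=1+\zeta(w_j)$ is a bounded positive $C^2$ function on $X$ with $Pf\geq-\varphi$. So \eqref{M} gives
\[
M_j\leq C'\Big(1+\int_Xw_j\varphi\Big).
\]
If $M_j\to\infty$, then $w_j/M_j\leq\min\{1,\G\psi/M_j\}$ tends to zero pointwise. Dividing the inequality by $M_j$ then contradicts dominated convergence. Hence $\G\psi$ is bounded, and in particular $\G\varphi$ is bounded. \hfill$\Box$

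\medskip

The last two paragraphs of this proof use only that $\varphi$ is non-negative and integrable. So they also cover the weights allowed in \cite{Mo,ZZ}.

\medskip

{\bf Proof of Theorem \ref{thm4}}

\smallskip

Suppose that the metrics exist. For integrable $\rho$, Proposition \ref{deg} and \eqref{cw} give
\[
\deg_\lambda(V,K)\leq\sqrt r\int_X\rho,\qquad|\deg_\lambda(E,K)|\leq\sqrt r\int_X\rho .
\]
Since $\int\rho$ can be arbitrarily small, $E$ is semi-stable.

Conversely, let $E$ be semi-stable. By \eqref{norm} we may assume $\tr\Phi(K)\equiv0$. If the original $w$ is bounded, this replaces $K$ by a mutually bounded metric and keeps $w$ bounded. Choose a smooth positive $\varphi$ with $\varphi(1+w)\leq\rho$.

We claim that there is $\varepsilon\in(0,1]$ such that $\varepsilon l_{j,\varepsilon}\leq1$ for infinitely many $j$. If not, for $\varepsilon_i=1/i$ we can find $j_i\geq i$ with $\varepsilon_il_{j_i,\varepsilon_i}>1$. Then $l_{j_i,\varepsilon_i}\to\infty$, and Proposition \ref{key} produces a sheaf of positive degree, a contradiction.

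For this $\varepsilon$, estimate \eqref{c0} and Lemma \ref{cpt} give a solution $H=Ke^s$ of $\Phi(H)+\varepsilon\varphi s=0$ on $X$ with $|s|\leq\varepsilon^{-1}+w$. So $H\sim K$, and $s$ is bounded if $w$ is. Since $|s|_H=|s|_K$,
\[
|\Phi(H)|_H=\varepsilon\varphi|s|\leq\varphi(1+w)\leq\rho .
\]
\hfill$\Box$

\section{Examples}

We first record a test for parabolicity. \emph{If some smooth exhaustion function $\phi\geq0$ has $(P\phi)^+\in L^1$, then $X$ is parabolic.} Indeed, $v=\phi+\G(P\phi)^+$ tends to infinity and satisfies $Pv\leq0$ outside $B$. If $f$ is bounded with $Pf\geq0$, the maximum principle gives $f-\delta v\leq\max_Bf$ for all $\delta>0$. So $f$ attains its maximum and is constant. In particular, Assumptions 1 and 2 suffice for Theorems \ref{thm2}(1) and \ref{thm4}.

\begin{exam}\label{cusp}
Let $X$ be a complete non-compact hyperbolic surface of finite area, and let $\theta=0$, $\lambda=0$. In a cusp with coordinates $x\in\mathbb{R}/\mathbb{Z}$ and $y\gg1$, we have $P=\frac12y^2(\partial_x^2+\partial_y^2)$. Let $v\geq0$ be smooth and equal to $\log y$ far out in each cusp. Then $Pv=-\frac12$ there, and $\int_XPv=0$ by the divergence theorem. So $v\in\V$, and Assumptions 1 and 2 hold.

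Let $(E,H)$ be an irreducible flat unitary bundle of rank two. It is $H$-analytic stable, and in each cusp it is an orthogonal sum of flat line bundles. Choose $K$ with $\det K=\det H$ and $K=H\cdot\mathrm{diag}(y,y^{-1})$ far out in the cusps. Then $\Phi(K)=\mathrm{diag}(\frac12,-\frac12)$ there, so $\Phi(K)$ is bounded. Since $K\sim H$, Proposition \ref{deg} shows that $E$ is $K$-analytic stable.

By Theorem \ref{thm2}, the only Hermitian-Einstein metrics weakly equivalent to $K$ are the multiples of $H$. None is mutually bounded with $K$. Thus the boundedness assertion of \cite[Theorem 1.1]{ZZZ} fails without Assumption 3, even for the trace-free equation.

Moreover, $|\log(K^{-1}H)|=\sqrt2\,v$ and $P(\sqrt2\,v)=-|\Phi(K)|$ far out in the cusps. The maximum principle applied to \eqref{wj} gives $\G|\Phi(K)|\leq C+\sqrt2\,v$. So the two sides of \eqref{main} differ by a bounded function.
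\end{exam}

\begin{exam}
Let $(\overline X,\omega_0)$ be a compact Hermitian manifold and $X$ the complement of a non-empty proper analytic subset. Let $\omega$ be any Gauduchon metric on $X$ with $\int_X\omega_0\wedge\omega^{n-1}<+\infty$. No lower bound, Sobolev inequality or volume bound is imposed on $\omega$.

The usual quasi-plurisubharmonic function with logarithmic poles along $\overline X\setminus X$ gives an exhaustion function with $P\phi\leq C\Lambda_\omega\omega_0\in L^1$. So $X$ is parabolic. For a Higgs bundle and a smooth metric $K$ defined over $\overline X$, take $\lambda=\frac1r\tr\iL F_K$. Then $|\Phi(K)|\leq C\Lambda_\omega\omega_0$, so \eqref{L1} holds, and Theorems \ref{thm2}(1) and \ref{thm4} apply.

If $\overline X$ is K\"ahler, this covers every closed positive $(1,1)$-current which is a smooth K\"ahler form on $X$, since the mass is then finite by \cite[Proposition 1.6]{BEGZ}. For a special class of currents in nef and big classes, Jinnouchi (\cite{Jin}) proves a correspondence with algebraic stability which includes curvature bounds.
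\end{exam}

\begin{exam}
The theorems also apply to a Hermitian metric which is not Gauduchon, after a conformal change. Let $n\geq2$, and let $G_j$ be the Dirichlet Green function of $P$ on $X_j$. For $x_j\in X_j\setminus\overline X_{j-1}$, the function $G_j(x_j,\cdot)$ is a positive solution of $P^*q=0$ on $X_{j-1}$. Normalize these functions at a fixed point. By Harnack's inequality, a subsequence converges to a positive solution $q$ on $X$, and then $q^{1/(n-1)}\omega$ is Gauduchon. Since $\lambda$ may be any function, the Hermitian-Einstein equation keeps its form. Condition \eqref{L1} and stability are then understood with respect to the new metric.
\end{exam}

\end{document}
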